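\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}{Observation}

\def\P{\mathcal{P}}
\def\Q{\mathcal{Q}}
\def\R{\mathcal{R}}
\def\C{\mathcal{C}}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Short proofs for posets and tournaments]{Hereditary properties of posets and tournaments:\\ short proofs of the first jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The speed of a hereditary property counts its members of each order, with or without labels. Balogh, Bollob\'as and Morris determined the first jumps in the unlabelled and labelled speeds of posets, and in the unlabelled speed of tournaments, with sharp lower bounds. We give short, self-contained proofs of their three theorems. For posets, we tell subposets apart by their height, their number of minimal elements and their number of comparable pairs. This removes the need for Ramsey's theorem, for the structure theory of hereditary graph properties, and for most of the original case analysis.
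\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A class $\P$ of finite posets, or of finite tournaments, is a \emph{hereditary property} if it has arbitrarily large members and contains every structure isomorphic to an induced substructure of a member. Let $\P_n$ be the set of isomorphism types of order $n$ in $\P$, and let $\P^n$ be the set of members of $\P$ on the ground set $[n]=\{1,\dots,n\}$. The sequences $|\P_n|$ and $|\P^n|$ are the \emph{speed} and the \emph{labelled speed} of $\P$.

Speeds tend to jump: whole ranges of growth rates never occur. For labelled graphs this was discovered by Scheinerman and Zito~\cite{SZ}, and made much more precise by Balogh, Bollob\'as and Weinreich~\cite{BBW}. The unlabelled problem had been studied earlier for the finite substructures of a single infinite structure. Fra\"iss\'e and Pouzet characterized bounded speed in that setting, and Pouzet showed that, for relations of bounded arity, an unbounded speed is at least linear; see the survey~\cite{Pouzet}.

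The sharp bounds for posets and tournaments are due to Balogh, Bollob\'as and Morris~\cite{BBM}. Higher ranges have since been described for unlabelled tournaments~\cite{BBMt,BP}, for unlabelled graphs~\cite{BBSS}, and for labelled structures in any finite relational language~\cite{LT}. These papers rely on Ramsey's theorem, on structure theorems for graph properties, or on model theory, and we know of no proof of the sharp bounds other than the original one. Our purpose is to give simpler proofs of all three main theorems of~\cite{BBM}. The first concerns unlabelled posets.

\begin{thm}\label{T:unlabelled}
Let $\P$ be a hereditary property of posets whose speed is unbounded.
\begin{enumerate}
\item[$(a)$] We have $|\P_n|\ge\lceil\frac{n+1}{2}\rceil$ for all $n\ge1$.
\item[$(b)$] If the difference $|\P_n|-\lceil\frac{n+1}{2}\rceil$ is unbounded as well, then $|\P_n|\ge n$ for all $n\ge1$.
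\end{enumerate}
Both bounds are attained.
\end{thm}

The proof in~\cite{BBM} applies Ramsey's theorem to comparability graphs and then examines the resulting configurations one at a time. Two observations replace most of this work. First, if some element of an antichain of size $m$ has $m-1$ elements above it, then the number of minimal elements of an $m$-element subposet takes every value from $1$ to $m$. Second, suppose that a poset contains a large extremal example for $(a)$, but does not itself belong to the extremal property. Then three elements witness this, and counting comparable pairs in the subposets through these three gives the extra types needed for $(b)$, however the three are attached.

The first observation also explains the bound $2^n-1$ in the next theorem: it is the number of possible sets of minimal elements. Thus one lemma serves for both the unlabelled and the labelled problem, and the structure theorem of~\cite{BBW} used in~\cite{BBM} is not needed.

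\begin{thm}\label{T:labelled}
Every hereditary property of posets $\P$ satisfies one of the following.
\begin{enumerate}
\item[$(a)$] $|\P^n|=1$ for all large $n$.
\item[$(b)$] There are integers $K\ge1$ and $a_0,\dots,a_K\ge0$, with $a_K\ne0$, such that $|\P^n|=\sum_{i=0}^K a_i\binom ni$ for all large $n$. In addition,
$$|\P^n|\ge\sum_{i=0}^K\binom ni\qquad\text{for all }n\ge 2K+1,$$
and $|\P^n|\ge n+1$ for all $n\ge2$.
\item[$(c)$] $|\P^n|\ge2^n-1$ for all $n\ge4$.
\end{enumerate}
All of these lower bounds are attained.
\end{thm}

Part $(c)$ is stated in~\cite{BBM} for $n\ge6$. The range $n\ge4$ comes at no extra cost, and the property of being a chain shows that $n=3$ cannot be included. The third theorem concerns unlabelled tournaments.

\begin{thm}\label{T:tourn}
Every hereditary property of tournaments $\P$ satisfies one of the following.
\begin{enumerate}
\item[$(a)$] $|\P_n|$ is constant for all large $n$.
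\item[$(b)$] $|\P_n|\ge n-2$ for all $n\ge1$.
\end{enumerate}
Exactly one such property has $|\P_n|=n-2$ for all $n\ge4$.
\end{thm}

Here the ingredients are those of~\cite{BBM}. Our point is that the argument behind one of the four lemmas used there suffices for the whole theorem, once it is phrased in terms of forbidden subtournaments.

Theorems~\ref{T:unlabelled} and~\ref{T:labelled} are proved in Section~\ref{S:posets}, and Theorem~\ref{T:tourn} in Section~\ref{S:tourn}. No result from the cited papers is assumed. We do not treat the supplementary results of~\cite{BBM} on very high speeds and on general directed graphs.

\section{Poset Properties}\label{S:posets}

All substructures are induced. An \emph{$m$-chain} is a chain with $m$ elements, and an \emph{$m$-antichain} is defined likewise. We write $t_m(P)$ for the number of isomorphism types of $m$-element subposets of $P$. Graph terminology refers to the comparability graph, so an \emph{edge} is a pair of distinct comparable elements.

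A \emph{block} of $P$ is a chain or antichain $B$, possibly empty, such that each element outside $B$ is above all of $B$, below all of $B$, or incomparable with all of $B$. We say that $B$ \emph{omits} the elements of $P\setminus B$. Having a block which omits few elements is a finite version of the almost chainability of Fra\"iss\'e and Pouzet (see~\cite{Pouzet}).

As in~\cite{BBM}, let $\Q$ consist of the unions of two mutually incomparable (possibly empty) chains, and let $\R$ consist of the posets whose edges form a matching. Then
\begin{equation}\label{E:QR}
|\Q_n|=|\R_n|=\lfloor n/2\rfloor+1=\lceil(n+1)/2\rceil .
\end{equation}
Let $Q(s)\in\Q$ consist of two $s$-chains, and let $R(s)\in\R$ consist of $s$ disjoint edges. These contain all members of $\Q$ and of $\R$, respectively, of order at most $s$.

The following standard fact (see~\cite{Mirsky}) is proved by repeatedly removing the set of minimal elements.

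\begin{obs}\label{O:hw}
If all chains of $P$ have at most $h$ elements and all antichains have at most $w$ elements, then $|P|\le hw$.
\end{obs}

We need three lemmas. The first deals with posets without long chains, and is the only one required for Theorem~\ref{T:labelled}. The use of an induced matching among the elements of small degree is taken from~\cite{BBM}.

\begin{lemma}\label{L:wide}
Let $m\ge2$ and $s\ge1$. If $P$ has no $m$-chain, then at least one of the following holds.
\begin{enumerate}
\item[$(i)$] Either $P$ or its dual has, for every $j\in[m]$, an $m$-element subposet with exactly $j$ minimal elements.
\item[$(ii)$] $P$ contains $R(s)$.
\item[$(iii)$] $P$ has an antichain block omitting at most $2m(m^2+4ms)$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an element \emph{light} if it lies in an $m$-antichain, and \emph{heavy} otherwise. By Observation~\ref{O:hw}, fewer than $m^2$ elements are heavy.

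Suppose that a light element $x$ has at least $m-1$ elements above it. Given $j\in[m]$, take a $j$-antichain containing $x$, together with $m-j$ elements above $x$. The minimal elements of this subposet are exactly those of the antichain, so $(i)$ holds. By duality, we may therefore assume that every light element has fewer than $2m$ neighbours.

Take a maximal induced matching $M$ among the light elements. We may assume that it has fewer than $s$ edges, since otherwise $(ii)$ holds. Let $S$ consist of the heavy elements and all neighbours of vertices of $M$; this includes the vertices of $M$ themselves. Then $|S|\le m^2+4ms$, and $A=P\setminus S$ is an antichain by the maximality of $M$.

A light $v\in S$ is comparable with fewer than $2m$ elements of $A$. A heavy $v\in S$ is incomparable with fewer than $m$ elements of $A$, as it lies in no $m$-antichain. Delete these exceptional elements from $A$, for every $v\in S$, and call what remains $B$. Each element outside $B$ is now comparable with all of $B$ or with none of it, and no element can lie above one member of an antichain and below another. Hence $B$ is a block, and it omits at most $2m|S|$ elements.
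\end{proof}

For posets without large antichains we trim the ends of a longest chain, a device used for tournaments in~\cite{BBM}.

\begin{lemma}\label{L:narrow}
Let $m\ge2$ and $s\ge1$. If $P$ has no $m$-antichain and $t_m(P)<m$, then $P$ contains $Q(s)$ or has a block omitting at most $m(4m+s)$ elements.
\end{lemma}

\begin{proof}
Let $C$ be a longest chain. If $|C|<4m+s$, then the empty block will do, by Observation~\ref{O:hw}. Otherwise, remove the lowest $2m$ and the highest $2m$ elements of $C$, leaving a chain $B$ with $|B|\ge s$.

An element $v\notin C$ cuts $C$ into three consecutive intervals: the elements below $v$, those incomparable with $v$, and those above $v$. The middle interval is non-empty, since $C$ is maximal. Form a subposet from $v$ and from $d$, $i$ and $u$ elements of the respective intervals, where $i\ge1$. Its isomorphism type determines $(d,i,u)$: exactly $i+1$ of its elements belong to an incomparable pair, and $d$ elements lie below all of these.

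Suppose that two of the intervals have at least $m$ elements each. Starting from $(d,i,u)=(0,1,0)$, we can share $m-2$ further elements between these two in $m-1$ ways. Together with an $m$-chain this gives $t_m(P)\ge m$, a contradiction. So one of the intervals misses fewer than $2m$ elements of $C$, and therefore contains $B$. As $v$ was arbitrary, $B$ is a block.

Any chain outside $B$ whose elements are comparable with $B$ can be added to $B$, and so has at most $4m$ elements. Any chain incomparable with $B$ has fewer than $s$ elements, unless $P$ contains $Q(s)$. Now apply Observation~\ref{O:hw} to $P\setminus B$.
\end{proof}

The last lemma shows that a large copy of $Q(s)$ or $R(s)$ controls the whole poset.

\begin{lemma}\label{L:rigid}
Let $t_m(P)<m$ and $s\ge16m$. If $P$ contains $Q(s)$ then $P\in\Q$, and if $P$ contains $R(s)$ then $P\in\R$.
\end{lemma}

\begin{proof}
In either case $P$ contains all $\lfloor m/2\rfloor+1$ types of order $m$ in the relevant property. In particular $r=m-3\ge0$.

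Membership of either property is decided by triples: a poset is in $\Q$ if and only if no triple spans exactly zero or two edges, and is in $\R$ if and only if no triple spans two or more edges. So if the lemma fails, some three-element subposet $T$ of $P$ lies outside the property, as does every subposet containing $T$. We shall find $\lfloor r/2\rfloor+1$ subposets of order $m$ which contain $T$ and have different numbers of edges. This gives the contradiction
$$t_m(P)\ge\lfloor m/2\rfloor+1+\lfloor(m-3)/2\rfloor+1=m.$$
Let $e$ be the number of edges of $T$, and let the \emph{weight} of an element outside $T$ be its number of neighbours in $T$. There are four possible weights.

Suppose that $P$ contains $Q(s)$. By the pigeonhole principle, one chain has $r$ elements outside $T$ of the same weight $\alpha$, and the other has $r$ elements outside $T$ of the same weight $\beta$. Adding $i$ of the former and $r-i$ of the latter to $T$ gives a subposet with
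$$e+\binom i2+\binom{r-i}2+\alpha i+\beta(r-i)$$
edges. This is a polynomial of degree two in $i$, so it takes each value at most twice. It therefore takes at least $\lfloor r/2\rfloor+1$ values on $\{0,\dots,r\}$.

Suppose that $P$ contains $R(s)$. At least $s-3\ge16r$ of its edges avoid $T$. Among them we can find edges $x_1y_1,\dots,x_ry_r$ such that all $x_j$ have the same weight $\alpha$ and all $y_j$ have the same weight $\beta\ge\alpha$. For $0\le i\le\lfloor r/2\rfloor$, the subposet $T\cup\{x_1,\dots,x_{r-i}\}\cup\{y_1,\dots,y_i\}$ has
$$e+\alpha r+(1+\beta-\alpha)i$$
edges, and these numbers are all different.
\end{proof}

We can now prove the two theorems on posets.

\begin{proof}[Proof of Theorem~\ref{T:unlabelled}]
Both parts hold if $|\P_n|\ge n$ for all $n$, so suppose that $|\P_m|<m$ for some $m$, necessarily at least $2$. Choose $s\ge16m$ so large that $Q(s)\in\P$ only if $\Q\subset\P$, and $R(s)\in\P$ only if $\R\subset\P$.

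No $P\in\P$ contains both an $m$-antichain and an $m$-chain. Otherwise we could pass from one to the other by exchanging one element at a time. Each exchange alters the height by at most one, so all heights $1,\dots,m$ would occur in $\P_m$.

Thus Lemma~\ref{L:wide} or Lemma~\ref{L:narrow} applies to each $P\in\P$, and alternative $(i)$ of Lemma~\ref{L:wide} is impossible. By Lemma~\ref{L:rigid} and the choice of $s$, there is a constant $k$ such that every $P\in\P$ satisfies
$$P\in\Q\subset\P,\quad\text{or}\quad P\in\R\subset\P,$$
or has a block omitting at most $k$ elements. A poset of the last kind is determined by its order, the poset of omitted elements, the position of each of these relative to the block, and whether the block is a chain or an antichain. So there are boundedly many of each order.

Since $|\P_n|$ is unbounded, $\P$ contains $\Q$ or $\R$, and $(a)$ follows from~\eqref{E:QR}. In particular $m\ge3$. Then $|\Q_m\cap\R_m|\le1$, since both chains of a common member have at most two elements. Hence $|\Q_m\cup\R_m|\ge2\lfloor m/2\rfloor+1\ge m$, so $\P$ contains only one of $\Q$ and $\R$. It follows that $|\P_n|=\lceil\frac{n+1}{2}\rceil+O(1)$, which proves $(b)$.

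The bound in $(a)$ is attained by $\Q$. The bound in $(b)$ is attained by the posets consisting of two (possibly empty) antichains, one entirely above the other.
\end{proof}

In the next proof we collapse a large block to a point, as in~\cite{BBM}; similar templates appear in~\cite{LT}. The lower bound then follows by permuting labels, without induction.

\begin{proof}[Proof of Theorem~\ref{T:labelled}]
Suppose that $(c)$ fails, so that $|\P^m|<2^m-1$ for some $m\ge4$. Since $m!\ge2^m$, no member of $\P$ has an $m$-chain. Apply Lemma~\ref{L:wide}, with $s=m$, to any $P\in\P$.

If $(i)$ holds then, up to duality, every non-empty subset of $[m]$ is the set of minimal elements of some member of $\P^m$, which is impossible. If $(ii)$ holds, then $\R^m\subset\P^m$. Every non-empty even subset of $[m]$ is the set of non-isolated elements of at least two members of $\R^m$. Counting the antichain too, we get $|\P^m|\ge2(2^{m-1}-1)+1=2^m-1$, which is again impossible. So, for some constant $k$, every member of $\P$ has an antichain block omitting at most $k$ elements.

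Call two elements \emph{twins} if they have the same elements strictly above them and the same elements strictly below them. This is an equivalence relation, and an antichain block lies in a single class. A \emph{template of size $i$}, where $0\le i\le k$, is a poset on $[i]\cup\{*\}$ in which $*$ has no twin but itself. Given such a template and an $i$-set $A\subset[n]$, where $n>i$, we form a \emph{blow-up} on $[n]$ by mapping $[i]$ onto $A$ in increasing order and replacing $*$ by the set of twins $[n]\setminus A$. If $n>2i$, then $[n]\setminus A$ is the only twin class with more than $n/2$ elements, so the blow-up determines both $A$ and the template.

Every member of $\P^n$ is a blow-up of one of these finitely many templates, as we see by collapsing a largest twin class. Call a template \emph{persistent} if all its blow-ups are in $\P$. By heredity, any other template has no large blow-up in $\P$. Let $a_i$ be the number of persistent templates of size $i$. Then $a_0=1$, since $\P$ contains arbitrarily large antichains. If $K$ is the largest index with $a_K\ne0$, we obtain
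\begin{equation}\label{E:count}
|\P^n|\ge\sum_{i=0}^Ka_i\binom ni\qquad\text{for all }n\ge2K+1,
\end{equation}
with equality for all large $n$. For $K=0$ this is $(a)$.

Let $K\ge1$, and fix a persistent template of size $K$. If $[K]$ is not an antichain in it, let $J$ be the set of minimal elements of the subposet on $[K]$. If $[K]$ is an antichain, then one of its elements is comparable with $*$, say above it, and we let $J$ be the set of elements above $*$. In both cases $J\ne\emptyset$.

If $J=[K]$, then the template is an antichain lying above $*$, and deleting elements shows that $a_i\ge1$ for all $i\le K$. If $J\ne[K]$, then permuting the labels shows that $a_K\ge\binom K{|J|}\ge K$, and for $n\ge2K+1$ we have $1+K\binom nK\ge\sum_{i=0}^K\binom ni$. Either way, \eqref{E:count} gives the first lower bound in $(b)$.

For the second, note that our template has an edge. So for every $n\ge2$ the set $\P_n$ contains, besides the antichain, a poset with $j$ minimal elements for some $0<j<n$. Hence $|\P^n|\ge1+\binom nj\ge n+1$.

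Finally, the posets consisting of an antichain $X$ entirely above an antichain $Y$ have labelled speed $2^n-1$. Those with $|X|\le K$ form a hereditary property with labelled speed $\sum_{i=0}^K\binom ni$ for $n>K$. Thus all the bounds are attained.
\end{proof}

\section{Tournament Properties}\label{S:tourn}

We write $X\to Y$ if every edge between $X$ and $Y$ is directed towards $Y$. A \emph{block} of a tournament is a transitive set $B$, possibly empty, such that $v\to B$ or $B\to v$ for each vertex $v\notin B$. The role of Observation~\ref{O:hw} is played by the following well-known fact, proved by passing repeatedly to the larger of the two neighbourhoods of a vertex.

\begin{obs}\label{O:trans}
A tournament whose transitive sets have at most $h$ vertices has fewer than $2^h$ vertices.
\end{obs}

Let $c_1,\dots,c_t$ be vertices with $c_i\to c_j$ whenever $i<j$. The \emph{pattern} of a further vertex $v$ is the binary word whose $i$th letter is $1$ if $v\to c_i$, and $0$ otherwise. These $t+1$ vertices form a transitive set if and only if the pattern has no two consecutive letters $10$.

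For $a,b\ge0$ and $p,q\ge1$, let $T(a,p,q,b)$ be the tournament defined by the pattern $0^a1^p0^q1^b$. It has exactly one strong component with more than one vertex, preceded by $a$ vertices and followed by $b$ vertices. In particular, \emph{its isomorphism type determines $a$ and $b$}.

Let $\C$ be the hereditary property consisting of the transitive tournaments and the tournaments $T(0,p,q,0)$. The latter are obtained from a cyclic triangle by replacing two of its vertices by transitive sets of sizes $p$ and $q$. Thus $\C$ contains every tournament of order at most three, and we claim that
\begin{equation}\label{E:C}
|\C_n|=n-2\qquad\text{for all }n\ge4.
\end{equation}
Indeed, if $p,q\ge2$, then $v$ is the only vertex lying in every cyclic triangle, and its outdegree is $p$; this gives $n-4$ types. The cases $p=1$ and $q=1$ give one and the same type, with two such vertices. The transitive tournament gives one more.

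The proof of the next lemma is adapted from that of Lemma~7 in the arXiv version of~\cite{BBM}, where it is applied to properties already known to have bounded speed.

\begin{lemma}\label{L:tourn}
Let $s\ge1$. If a tournament contains no $T(a,p,q,b)$ in which two of the four parameters are at least $s$, then it has a block omitting fewer than $2^{8s+1}$ vertices.
\end{lemma}

\begin{proof}
Let $C$ be a largest transitive set. If $|C|\le8s$, then the empty block will do, by Observation~\ref{O:trans}. Otherwise, let $B$ be obtained from $C$ by removing its first $4s$ and last $4s$ vertices.

Suppose that the pattern of some $v\notin C$ is not constant on $B$. Choose a letter $\alpha$ occurring at least $2s$ times in the first $4s$ places, and a letter $\beta$ occurring at least $2s$ times in the last $4s$ places. We find a subsequence of the pattern as follows.
\begin{itemize}
\item If $\alpha=\beta$, we get $0^s10^s$ or $1^s01^s$, taking the middle letter from $B$.
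\item If $(\alpha,\beta)=(1,0)$, we get $1^s0^s$.
\item If $(\alpha,\beta)=(0,1)$, fix two consecutive letters $10$, which exist since $C$ is maximal. If fewer than $s$ zeros precede them, we get $10^s1^s$. If fewer than $s$ ones follow them, we get $0^s1^s0$. Otherwise we get $0^s101^s$.
\end{itemize}
All six words are excluded by the hypothesis, so $B$ is a block.

If $D$ is transitive and $D\to B$ or $B\to D$, then $D\cup B$ is transitive, and so $|D|\le8s$. By Observation~\ref{O:trans}, fewer than $2^{8s}$ vertices lie on each side of $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:tourn}]
It suffices to show that either $\C\subset\P$, or $|\P_n|\ge n-1$ for all $n$, or $|\P_n|$ is eventually constant. Indeed, the first two alternatives give $(b)$. Moreover, a property with speed $n-2$ for all $n\ge4$ must then contain $\C$, and so equal $\C$, by~\eqref{E:C} and the fact that $\C$ contains all smaller tournaments.

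So suppose that $\C\not\subset\P$ and that $|\P_m|\le m-2$ for some $m$, necessarily at least $3$. Choose $s\ge m$ with $T(0,s,s,0)\notin\P$. Suppose that $\P$ contains some $T(a,p,q,b)$ with two parameters at least $s$. These cannot be $p$ and $q$, so one of them is $a$ or $b$. Starting from $T(0,1,1,0)$, we can share $m-3$ further vertices between these two parameters in $m-2$ ways. The resulting members of $\P_m$ are non-transitive, and are distinguished by the pair $(a,b)$. Together with the transitive tournament they give $|\P_m|\ge m-1$, a contradiction. By Lemma~\ref{L:tourn}, every member of $\P$ therefore has a block omitting at most $k=2^{8s+1}$ vertices.

Let $n\ge2k+2$. As in~\cite{BBM}, we map each $T\in\P_n$ to a tournament $T'\in\P_{n-1}$ by deleting a vertex from such a block. What remains of the block contains more than half the vertices of $T'$. We recover $T$, up to isomorphism, by \emph{doubling} any one of these vertices, that is, by replacing it with two copies joined by an edge. If $T_1'$ and $T_2'$ are isomorphic then, once we identify them, the two remaining blocks share a vertex. Doubling this vertex gives both $T_1$ and $T_2$. So the map is injective, and $|\P_n|\le|\P_{n-1}|$ for all $n\ge2k+2$. Hence $|\P_n|$ is eventually constant.
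\end{proof}

\end{document}
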